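\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\newproof{proof}{Proof}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{On the Phases of a D-Stable Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study D-stability through the phases of Schur complements. We obtain a phase condition that guarantees D-stability and is satisfied by matrices which no positive diagonal scaling makes accretive. It is then used to disprove the conjecture of Hofbauer and Sigmund that a positive equilibrium of a Lotka--Volterra system with a D-stable interaction matrix is globally stable. For every $n\geq 5$, there is an open set of $n\times n$ matrices, all of whose principal submatrices are D-stable, for which the equilibrium coexists with an attracting limit cycle. The same condition also determines the complexity of recognizing D-stable matrices. This problem is complete for the universal theory of the reals and, in particular, coNP-hard.
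\end{abstract}

\begin{keyword}
phases \sep D-stability \sep Schur complement \sep Lotka--Volterra systems \sep limit cycles \sep existential theory of the reals

\vskip 3pt

\MSC[2010] 15A18 \sep 15A60 \sep 34C23 \sep 34D23 \sep 68Q17 \sep 92D25
\end{keyword}

\end{frontmatter}

\section{Introduction}
A single population with a positive equilibrium $x^\circ$ is described by the logistic equation
\[
\dot x = x\,a\,(x^\circ-x).
\]
Its stability depends only on the phase of the real number $a$. If $a>0$, then the equilibrium is locally stable whatever the value of $x^\circ$, and it attracts every positive solution. If $a\leq 0$, then it attracts no other solution.

For $n$ interacting populations, the equation becomes the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\dot x=\diag(x)\,A\,(x^\circ-x),
\end{equation}
where $A\in\mathbb{R}^{n\times n}$ and $x^\circ$ has positive entries. The Jacobian at $x^\circ$ is $-\diag(x^\circ)A$. Denote by $\mathcal{D}$ the set of diagonal matrices with positive diagonal entries. Then the equilibrium is linearly stable for every choice of $x^\circ$ if and only if
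\[
\re\lambda_j(DA)>0\quad\text{for all }j\text{ and all }D\in\mathcal{D}.
\]
Such a matrix $A$ is said to be \emph{D-stable}. It is said to be \emph{totally stable} if all of its principal submatrices are D-stable. D-stability arose in economics in the 1950s \cite{ArrowMcManus}, and we refer to \cite{Johnson,Kushel} for its history.

A stronger property is \emph{diagonal stability}, which requires $PA+A^TP$ to be positive definite for some $P\in\mathcal{D}$. It can be tested by semidefinite programming, and it implies that $x^\circ$ attracts every positive solution of (\ref{eq:LV}) \cite{Goh}. Does D-stability share these two features?

Hofbauer and Sigmund conjectured that it shares the second one \cite{HS1988}, \cite[Chapter 15]{HS1998}:
\begin{quote}
\emph{If $A$ is D-stable, then the positive equilibrium of (\ref{eq:LV}) is globally stable in the positive orthant.}
\end{quote}
The conjecture has been confirmed for special classes, such as qualitatively stable matrices \cite{LuTakeuchi}. Limit cycles do occur in Lotka--Volterra systems, and they have been constructed by Hopf bifurcation \cite{HofbauerSo}. The difficulty is to produce one while the linearization remains stable under every diagonal scaling.

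As for the first feature, D-stability has been characterized for $n=3$ \cite{Cain} and analyzed for $n=4$ \cite{KanoveiLogofet}. For general $n$, it has been expressed through structured singular values \cite{ChenFanYu}. Hardness results are known for the neighboring problems of recognizing P-matrices \cite{Coxson} and computing the complex structured singular value \cite{TokerOzbay}. To our knowledge, neither the conjecture nor the complexity of D-stability has been settled.

In this paper, we shall answer both questions in the negative. We adopt the terminology and the rank robustness viewpoint of Wang, Chen, Khong, and Qiu \cite{WCKQ}, who showed that the phases of a matrix pass to its Schur complements and certify nonsingularity under perturbations of arbitrary magnitude. We impose the phase condition on a Schur complement alone. This is enough for D-stability, while it leaves the matrix itself free to be nonsectorial.

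\section{Phases and diagonal stability}
First, we recall some facts from \cite{WCKQ}. A matrix $C\in\mathbb{C}^{n\times n}$ is sectorial if its numerical range does not contain the origin. In this case $C$ is congruent to a diagonal unitary matrix, and the arguments of the diagonal entries form the vector $\phi(C)$ of phases of $C$. The phases lie in $(-\pi/2,\pi/2)$ if and only if $C+C^*>0$. Such a matrix is said to be strictly accretive. When $C+C^*\geq0$, it is said to be accretive.

For strictly accretive $B$ and $C$, the following properties hold.
\begin{enumerate}
\item The phases of the compressions and Schur complements of $C$ interlace those of $C$. In particular, these matrices are strictly accretive \cite[Section 4]{WCKQ}.
\item The arguments of the eigenvalues of $BC$, taken in $(-\pi,\pi)$, are majorized by $\phi(B)+\phi(C)$ \cite[Section 6]{WCKQ}.
\end{enumerate}

In this language, $A$ is diagonally stable when $PA$ has phases in $(-\pi/2,\pi/2)$ for some $P\in\mathcal{D}$. Since $DA=(DP^{-1})(PA)$ and the first factor has zero phases, property 2 shows that $A$ is then D-stable.

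D-stability itself is a rank robustness property. Indeed, $A$ is D-stable if and only if
\begin{equation}\label{eq:rank}
\det(A+\lambda T)\neq0\quad\text{for all }T\in\mathcal{D}\text{ and all }\lambda\text{ with }\re\lambda\geq0.
\end{equation}
The perturbation $\lambda T$ has arbitrary magnitudes, but all of its phases are equal. If $A$ is strictly accretive, then by property 1 so is every Schur complement of $A+\lambda T$. The next section shows that a single Schur complement is all that is needed.

\section{Phases of Schur complements}\label{sec:schur}
Let $1\leq p\leq n$, and consider a real matrix
\begin{equation}\label{eq:form}
M=\begin{bmatrix}M_{11}&M_{12}\\M_{21}&L\end{bmatrix},
\end{equation}
where $M_{11}$ is $p\times p$ and $L$ is lower triangular with positive diagonal entries $\ell_{p+1},\dots,\ell_n$. Let $L_0$ be the strictly lower triangular part of $L$. For $\delta=(\delta_{p+1},\dots,\delta_n)\in\mathbb{C}^{n-p}$, define
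\[
Y(\delta)=M_{11}-M_{12}(I+GL_0)^{-1}GM_{21},\qquad G=\diag\left\{\frac{1+\delta_j}{2\ell_j}\right\}.
\]
Since $GL_0$ is nilpotent, the entries of $Y$ are polynomials with real coefficients.

Let $Z=\diag\{z_1,\dots,z_n\}$ with $\re z_j\geq0$, and let $Z_1$ be its leading $p\times p$ block. As in the structured singular value approach \cite{ChenFanYu}, we use a Cayley transform,
\begin{equation}\label{eq:cayley}
\delta_j=\frac{\ell_j-z_j}{\ell_j+z_j},\qquad j=p+1,\dots,n.
\end{equation}
Then $G=\diag\{1/(\ell_j+z_j)\}$, and the Schur complement of the trailing block in $M+Z$ is $Z_1+Y(\delta)$. Hence
\begin{equation}\label{eq:det}
\det(M+Z)=\det\big(Z_1+Y(\delta)\big)\prod_{j>p}(\ell_j+z_j).
\end{equation}
As $z_j$ runs over the nonnegative imaginary axis and $\infty$, the number $\delta_j$ runs over the half circle
\[
\Gamma=\{e^{-i\theta}:0\leq\theta\leq\pi\}.
\]

\begin{lemma}\label{lem:semi}
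Suppose that $Y(\delta)$ is accretive for all $\delta\in\Gamma^{n-p}$, and let $T\in\mathcal{D}$. Then $M+\lambda T$ is nonsingular for $\re\lambda>0$. If $M+i\omega T$ is singular for some $\omega\geq0$, then $Y(\delta)$ is not strictly accretive at the point $\delta\in\Gamma^{n-p}$ given by (\ref{eq:cayley}) with $Z=i\omega T$.
\end{lemma}

\begin{proof}
Let $y(\lambda)$ be the value of $Y$ at the point (\ref{eq:cayley}) with $Z=\lambda T$. This is a real rational matrix function with no pole in the closed right half plane or at infinity. It is accretive at $\lambda=i\omega$ for $\omega\geq0$ by assumption, and for $\omega<0$ by complex conjugation. The minimum principle, applied to the harmonic functions $\re x^*y(\lambda)x$, shows that it is accretive for $\re\lambda>0$.

Consequently, $Z_1+y(\lambda)$ is strictly accretive if $\re\lambda>0$. It is also strictly accretive if $\lambda=i\omega$ and $y(i\omega)$ is strictly accretive. Both claims now follow from (\ref{eq:det}).
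\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ be of the form (\ref{eq:form}). If the phases of $Y(\delta)$ lie in $(-\pi/2,\pi/2)$ for all $\delta\in\Gamma^{n-p}$, then every real matrix in some neighborhood of $M$ is totally stable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:semi} and (\ref{eq:rank}), $M$ is D-stable. A principal submatrix that contains none of the first $p$ indices is triangular with a positive diagonal, and hence D-stable. Any other principal submatrix is again of the form (\ref{eq:form}). Its function $Y$ is a compression of the original one, with $\delta_j=-1$ for each deleted index $j>p$. It is therefore strictly accretive, and $M$ is totally stable.

For $\theta\in[0,\pi/2]^n$, let $C=\diag\{\cos\theta_j\}$ and $S=\diag\{\sin\theta_j\}$, with leading $p\times p$ blocks $C_1$ and $S_1$. By (\ref{eq:det}) and continuity,
\[
\det(CM+iS)=\det\big(C_1Y(\delta)+iS_1\big)\prod_{j>p}(\ell_j\cos\theta_j+i\sin\theta_j)
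\]
for some $\delta\in\Gamma^{n-p}$. Up to a nonzero factor, the first determinant on the right is that of a compression of $Y(\delta)$ plus a purely imaginary diagonal matrix. Thus $\det(CM+iS)\neq0$. By compactness, there is a ball centered at $M$ such that $\det(CM'+iS)\neq0$ for all $M'$ in the ball and all $\theta$.

Now fix an index set $K$, a matrix $T=\diag\{\tau_j\}_{j\in K}\in\mathcal{D}$, and $\omega\geq0$. Take $\tan\theta_j=\omega\tau_j$ for $j\in K$ and $\theta_j=\pi/2$ otherwise. We find that $M'[K]+i\omega T$ is nonsingular, where $M'[K]$ is the principal submatrix indexed by $K$. Hence the real matrix $T^{-1}M'[K]$ has no eigenvalue on the imaginary axis. Its eigenvalues lie in the right half plane when $M'=M$, and so they do throughout the ball.
\end{proof}

When $p=n$, the hypothesis says that $M$ is strictly accretive. In what follows we use the other extreme, $p=1$, in which $Y$ is a scalar.

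\section{A family of D-stable matrices}
Let
\[
M_{\mu,\eps}=\begin{bmatrix}
18-\mu+\eps&8-\mu&5&1&16-\mu\\
16-\mu&16-\mu&0&0&0\\
1&8&1&0&0\\
5&0&0&1&0\\
8-\mu&-2\mu&0&8&16-\mu
\end{bmatrix}.
\]
Expanding both sides shows that, for real $u$,
\begin{equation}\label{eq:quad}
u^TM_{\mu,\eps}u=\eps u_1^2+(f_1^Tu)^2+(f_2^Tu)^2-\mu(f_3^Tu)^2,
\end{equation}
where
\[
f_1=(3,4,1,0,0)^T,\quad f_2=(3,0,0,1,4)^T,\quad f_3=(1,1,0,0,1)^T.
\]
For $\mu>0$, this form is indefinite whatever the value of $\eps$, so $M_{\mu,\eps}$ is not sectorial. Nevertheless, its Schur complement has the required phase.

\begin{theorem}\label{thm:family}
Let $0\leq\mu\leq1$, and partition $M_{\mu,\eps}$ as in (\ref{eq:form}) with $p=1$. Then
\begin{equation}\label{eq:bound}
\re Y(\delta)\geq\eps+\tfrac14\big((\re\delta_2)^2+(\re\delta_5)^2\big)\quad\text{for all }\delta\in\Gamma^4.
\end{equation}
In particular, if $\eps>0$, then every real matrix near $M_{\mu,\eps}$ is totally stable.
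\end{theorem}

\begin{proof}
Write $g_j=(1+\delta_j)/2$. Forward substitution gives
\[
Y=18-\mu+\eps-(8-\mu)(g_2+g_5)+5g_3(8g_2-1)+5g_4(8g_5-1)-2\mu g_2g_5,
\]
that is,
\[
2Y=2\eps+50-\mu+12(\delta_2+\delta_5)+5\delta_3(3+4\delta_2)+5\delta_4(3+4\delta_5)-\mu\delta_2\delta_5.
\]
Let $\delta_j=c_j-is_j$ with $s_j\geq0$. Then $|3+4\delta_j|^2=25+24c_j$. For $c\in[-1,1]$, we have $25+12c-2c^2>0$ and
\[
(25+12c-2c^2)^2-25(25+24c)=4c^2(1-c)(11-c)\geq0.
\]
Thus $5|3+4\delta_j|\leq25+12c_j-2c_j^2$, and it follows that
\[
2\,\re Y\geq2\eps+2(c_2^2+c_5^2)-\mu(1+c_2c_5-s_2s_5).
\]
Since $s_2,s_5\in[0,1]$, we have $s_2s_5\geq s_2^2s_5^2\geq1-c_2^2-c_5^2$. Therefore
\[
1+c_2c_5-s_2s_5\leq\tfrac32(c_2^2+c_5^2),
\]
which proves (\ref{eq:bound}). The last claim follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}
The proof uses the phases of the $\delta_j$, and not only their magnitudes. At $\delta_2=-i$ and $\delta_5=i$, with suitable unimodular $\delta_3$ and $\delta_4$, we have $\re Y=\eps-\mu$. This is negative when $\eps<\mu$.
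\end{remark}

\section{Limit cycles under D-stability}
Set
\[
T_\mu=\diag\{\tau_j\}=\diag\{12,\,16-\mu,\,2,\,2,\,16-\mu\},\qquad x^\circ=(11,4,11,11,4)^T,
\]
and consider (\ref{eq:LV}) with
\begin{equation}\label{eq:A}
A=\big(T_\mu\,\diag(x^\circ)\big)^{-1}M_{\mu,\eps}.
\end{equation}
In terms of $u=x-x^\circ$, the system reads
\begin{equation}\label{eq:u}
\tau_j\dot u_j=-\left(1+\frac{u_j}{x_j^\circ}\right)(M_{\mu,\eps}u)_j,\qquad j=1,\dots,5.
\end{equation}
Its Jacobian at the origin is $J_{\mu,\eps}=-T_\mu^{-1}M_{\mu,\eps}$.

Define $\rho_j=u_j-x_j^\circ\log(1+u_j/x_j^\circ)$. Along a solution with $x>0$, we have
\begin{equation}\label{eq:rho}
T_\mu(\dot u-\dot\rho)+M_{\mu,\eps}u=0,\qquad
\frac{d}{dt}\sum_j\tau_jx_j^\circ\rho_j=-u^TM_{\mu,\eps}u.
\end{equation}
The sum is Volterra's Lyapunov function. For a periodic solution, let $\langle\cdot\rangle$ denote the mean over a period. Then (\ref{eq:quad}) and (\ref{eq:rho}) give $M_{\mu,\eps}\langle u\rangle=0$ and
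\begin{equation}\label{eq:balance}
\eps\langle u_1^2\rangle=\mu\langle(f_3^Tu)^2\rangle-\langle(f_1^Tu)^2\rangle-\langle(f_2^Tu)^2\rangle.
\end{equation}
We look for a small cycle whose fundamental harmonic contributes negligibly to the right-hand side, and whose second harmonic makes it positive.

\begin{lemma}\label{lem:spectrum}
For $0\leq\mu\leq1$, the matrix $J_{\mu,0}$ has simple eigenvalues $\pm i$, and its other eigenvalues have negative real parts. The eigenvalue $\lambda(\mu,\eps)$ of $J_{\mu,\eps}$ with $\lambda(\mu,0)=i$ satisfies $\partial_\eps\lambda(\mu,0)=-1/(48-\mu)$.
\end{lemma}

\begin{proof}
Let
\[
v=\left(1,\ \tfrac{-1+i}{2},\ -1-2i,\ -1+2i,\ \tfrac{-1-i}{2}\right)^T.
\]
Direct multiplication shows that, for every $\mu$,
\begin{equation}\label{eq:v}
(M_{\mu,0}+iT_\mu)v=0,\qquad f_1^Tv=f_2^Tv=f_3^Tv=0.
\end{equation}
By (\ref{eq:quad}), the Hermitian part of $M_{\mu,0}+iT_\mu$ annihilates $v$. Hence also
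\begin{equation}\label{eq:left}
v^*(M_{\mu,0}+iT_\mu)=0.
\end{equation}
The trailing $4\times4$ block of $M_{\mu,0}+iT_\mu$ is nonsingular, so its kernel is spanned by $v$. Since $v^*T_\mu v=48-\mu\neq0$, the eigenvalue $i$ is simple, and its derivative is $-|v_1|^2/(v^*T_\mu v)$.

By Lemma~\ref{lem:semi} and (\ref{eq:bound}), there is no eigenvalue in the open right half plane. Moreover, an eigenvalue $i\omega$ with $\omega\geq0$ forces $\re\delta_2=0$. As $\tau_2=\ell_2$, this means $\omega=1$.
\end{proof}

We now apply the center manifold theorem with parameters \cite[Chapter~5]{Kuznetsov}. For $(\mu,\eps)$ near $(0,0)$, it provides a family of two-dimensional locally invariant manifolds of any prescribed finite smoothness. They carry a coordinate $\zeta\in\mathbb{C}$ in which
\[
u=\re\big(\zeta v(\mu,\eps)\big)+O(|\zeta|^2),\qquad \dot\zeta=\lambda(\mu,\eps)\zeta+O(|\zeta|^2),
\]
where $v(\mu,\eps)$ is the eigenvector with first entry $1$. The return map to the positive real $\zeta$-axis has the form
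\[
a\mapsto a\big(1+h(a,\mu,\eps)\big),\qquad h(0,\mu,\eps)=e^{2\pi\,\re\lambda/\im\lambda}-1,
\]
with $h$ of class $C^2$. By Lemma~\ref{lem:spectrum}, $\partial_\eps h<0$ near the origin.

The implicit function theorem thus gives $a_0,\mu_0>0$ and a $C^2$ function $E$ on $[0,a_0]\times[0,\mu_0]$ such that
\[
h\big(a,\mu,E(a,\mu)\big)=0,\qquad E(0,\mu)=0.
\]
For $a>0$ and $\eps=E(a,\mu)$, the system (\ref{eq:u}) has a periodic solution
\begin{equation}\label{eq:cycle}
u(t)=a\,\re(ve^{i\omega t})+O(a^2),\qquad\omega=1+O(a),
\end{equation}
of period $2\pi/\omega$. We take $a_0$ and $\mu_0$ so small that these solutions satisfy $x>0$ and $u_1\not\equiv0$, that $M_{\mu,\eps}$ is nonsingular, and that the three Floquet multipliers transverse to the center manifold lie inside the unit circle. The multiplier of the return map is positive and equals
\begin{equation}\label{eq:multiplier}
1+a\,\partial_ah=1-a\,\partial_\eps h\;\partial_aE.
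\end{equation}
Hence the cycle is hyperbolic and attracting whenever $\partial_aE<0$.

The next two lemmas determine the sign of $E$ at the two ends of the interval $[0,a_0]$.

\begin{lemma}\label{lem:small}
For every sufficiently small $\mu>0$, we have $E(a,\mu)>0$ for all sufficiently small $a>0$.
\end{lemma}

\begin{proof}
Fix $\mu$, and let $\hat u_k$ and $\hat\rho_k$ be the Fourier coefficients of $u$ and $\rho$ along (\ref{eq:cycle}). By (\ref{eq:rho}),
\begin{equation}\label{eq:fourier}
(M_{\mu,\eps}+ik\omega T_\mu)\hat u_k=ik\omega T_\mu\hat\rho_k,
\end{equation}
where $\eps=E(a,\mu)=O(a)$. Uniformly in $t$,
\[
\rho_j=\frac{a^2}{4x_j^\circ}\Big(|v_j|^2+\re(v_j^2e^{2i\omega t})\Big)+O(a^3).
\]

For $k=0$, we have $\hat u_0=0$. For $k=1$, the right-hand side of (\ref{eq:fourier}) is $O(a^3)$ and $\hat u_1=av/2+O(a^2)$. Multiplying by $v^*$ and using (\ref{eq:left}) yields
\[
\eps\big(1+O(a)\big)+i(\omega-1)\big(48-\mu+O(a)\big)=O(a^2).
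\]
Thus $\eps$ and $\omega-1$ are $O(a^2)$, and $(M_{\mu,0}+iT_\mu)\hat u_1=O(a^3)$. It follows that $\hat u_1$ is within $O(a^3)$ of a multiple of $v$. By (\ref{eq:v}), $f_l^T\hat u_1=O(a^3)$ for $l=1,2,3$.

For $|k|\geq2$, the matrices $(M_{\mu,\eps}+ik\omega T_\mu)^{-1}ik\omega T_\mu$ are uniformly bounded, by Lemma~\ref{lem:spectrum}. Parseval's identity then gives $\sum_{|k|\geq3}\|\hat u_k\|^2=O(a^6)$. Moreover, $\hat u_2=a^2q_\mu/2+O(a^3)$, where $q_\mu$ solves
\begin{equation}\label{eq:q}
(M_{\mu,0}+2iT_\mu)\,q_\mu=\left(\frac{i\,\tau_jv_j^2}{2x_j^\circ}\right)_{j=1}^5.
\end{equation}
Substituting into (\ref{eq:balance}), with $\langle u_1^2\rangle=a^2/2+O(a^3)$, we obtain
\begin{equation}\label{eq:E}
E(a,\mu)=\Big(\mu|f_3^Tq_\mu|^2-|f_1^Tq_\mu|^2-|f_2^Tq_\mu|^2\Big)a^2+O(a^3).
\end{equation}

When $\mu=0$, the right-hand side of (\ref{eq:q}) is
\[
\tfrac1{528}\,(288i,\ 528,\ -192-144i,\ 192-144i,\ -528)^T,
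\]
and the solution is
\[
q_0=\tfrac1{528}\,(-2,\ 7-14i,\ -22+56i,\ -22-56i,\ 7+14i)^T.
\]
Hence $f_1^Tq_0=f_2^Tq_0=0$ and $f_3^Tq_0=1/44$. Since $q_\mu=q_0+O(\mu)$, the coefficient of $a^2$ in (\ref{eq:E}) is $\mu/44^2+O(\mu^2)$. This is positive for small $\mu>0$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $E(a_0,0)<0$.
\end{lemma}

\begin{proof}
Consider the cycle with $a=a_0$ and $\mu=0$. Since $u_1\not\equiv0$, equation (\ref{eq:balance}) gives $\eps\leq0$. Suppose that $\eps=0$. Then $f_1^Tu\equiv f_2^Tu\equiv0$, that is,
\begin{equation}\label{eq:constraint}
u_3=-3u_1-4u_2,\qquad u_4=-3u_1-4u_5,
\end{equation}
and (\ref{eq:u}) reduces to
\begin{align*}
\dot u_1&=(1+\tfrac{u_1}{11})(u_2-u_5),\\
\dot u_2&=-(1+\tfrac{u_2}{4})(u_1+u_2),&\dot u_3&=(1+\tfrac{u_3}{11})(u_1-2u_2),\\
\dot u_5&=(1+\tfrac{u_5}{4})(u_1+u_5),&\dot u_4&=-(1+\tfrac{u_4}{11})(u_1-2u_5).
\end{align*}
Let $s=u_1+u_2+u_5$. Differentiating (\ref{eq:constraint}) gives
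\begin{equation}\label{eq:two}
11s+(u_1+u_2)^2+u_1u_5=0,\qquad 11s+(u_1+u_5)^2+u_1u_2=0.
\end{equation}
The difference of these equations is $(u_2-u_5)s=0$. As the solution is real analytic in $t$, one of the two factors vanishes identically.

If $u_2\equiv u_5$, then $u_1$ is constant and equals its mean, which is zero. If $s\equiv0$, then (\ref{eq:two}) becomes $u_2u_5\equiv0$, so that $u_2\equiv0$ or $u_5\equiv0$. The equation for $\dot u_2$ or $\dot u_5$, respectively, gives $u_1\equiv0$. Each case contradicts $u_1\not\equiv0$.
\end{proof}

We can now disprove the conjecture of Hofbauer and Sigmund. It remains false if D-stability is strengthened to total stability, and if convergence is required only for almost all initial conditions.

\begin{theorem}\label{thm:HS}
For every $n\geq5$, there exist a positive vector $x^\circ$ and a nonempty open set $\mathcal{U}\subset\mathbb{R}^{n\times n}$ with the following property. Every $A\in\mathcal{U}$ is totally stable, and the system (\ref{eq:LV}) has a nonconstant, hyperbolic, attracting periodic orbit in the positive orthant.
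\end{theorem}

\begin{proof}
First let $n=5$. By Lemmas~\ref{lem:small} and~\ref{lem:large} and the continuity of $E$, we can fix $\mu\in(0,1]$ and $a_1\in(0,a_0)$ such that
\[
E(a_1,\mu)>0>E(a_0,\mu).
\]
Let $a_2$ be the first zero of $E(\cdot,\mu)$ to the right of $a_1$. By the mean value theorem, there is an $a\in(a_1,a_2)$ at which $E>0$ and $\partial_aE<0$. Put $\eps=E(a,\mu)$, and define $A$ by (\ref{eq:A}).

Since $\eps>0$, Theorem~\ref{thm:family} shows that all matrices near $M_{\mu,\eps}$ are totally stable. The same is true of all matrices near $A$, because total stability is preserved under left multiplication by elements of $\mathcal{D}$. By (\ref{eq:multiplier}), the cycle (\ref{eq:cycle}) is hyperbolic and attracting. Such a cycle persists under small changes of $A$, so a small neighborhood of $A$ serves as $\mathcal{U}$.

For $n>5$, replace $A$ by $A\oplus I_{n-5}$, and extend $x^\circ$ by ones. The cycle remains hyperbolic and attracting. The matrix $M_{\mu,\eps}\oplus I_{n-5}$ is of the form (\ref{eq:form}) with the same function $Y$, so Theorem~\ref{thm:criterion} applies again.
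\end{proof}

\section{Complexity of D-stability}
The class $\exists\mathbb{R}$ consists of the decision problems that reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over $\mathbb{R}$ with integer coefficients. It contains NP. The complements of these problems form the class $\forall\mathbb{R}$.

A graph is said to be \emph{realizable as a unit linkage} if its vertices can be mapped to the plane so that adjacent vertices are at distance one. The map need not be injective. It is shown in \cite{Schaefer} that deciding this property is $\exists\mathbb{R}$-complete. We encode it in the phase of a Schur complement by means of a bilinear form in unimodular variables, a device also used for the complex structured singular value in \cite{TokerOzbay}.

\begin{theorem}\label{thm:hard}
Deciding whether a rational matrix is D-stable is $\forall\mathbb{R}$-complete. More precisely, given a graph with $m\geq1$ edges, one can construct in polynomial time a rational matrix $M$ of order $4m+3$ such that
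\begin{enumerate}
\item if the graph is realizable as a unit linkage, then $M$ is not D-stable;
\item otherwise, every real matrix near $M$ is totally stable.
\end{enumerate}
\end{theorem}

\begin{proof}
A matrix $A$ fails to be D-stable if and only if there exist $D\in\mathcal{D}$, $\lambda\in\mathbb{C}$ with $\re\lambda\leq0$, and a unit vector $x$ such that $DAx=\lambda x$. This is a polynomial system of polynomial size, so the problem lies in $\forall\mathbb{R}$. It remains to construct $M$.

Orient the edges, and let $\Pi$ be the orthogonal projection of $\mathbb{R}^m$ onto the range of the edge-vertex incidence matrix. It is rational and computable in polynomial time. Identify the plane with $\mathbb{C}$. Then the graph is realizable if and only if $\Pi\xi=\xi$ for some $\xi\in\mathbb{C}^m$ with unimodular entries.

Let $\mathbf{1}\in\mathbb{R}^m$ be the vector of ones, and define
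\[
N=\begin{bmatrix}0&0&0&0\\I&0&0&0\\0&\Pi&0&0\\0&0&I&0\end{bmatrix},\quad
b=\begin{bmatrix}\mathbf{1}\\0\\0\\0\end{bmatrix},\quad
c=\begin{bmatrix}0\\0\\0\\\mathbf{1}\end{bmatrix},\quad R=(I+N)^{-1},
\]
and
\[
M=\begin{bmatrix}
m+1+c^TRb&-2c^TR&0&8\\
-Rb&2R-I&0&0\\
-1&0&1&0\\
0&0&-1&1
\end{bmatrix}.
\]
This matrix is of the form (\ref{eq:form}) with $p=1$ and all $\ell_j=1$.

We compute its function $Y$. Let $Z$ be the diagonal perturbation of the block $2R-I$, and let
\[
\Delta=(I-Z)(I+Z)^{-1}=\diag\{\Delta_1,\Delta_2,\Delta_3,\Delta_4\},
\]
with blocks of order $m$. Let $w$ solve $(2R-I+Z)w=Rb$, and put $\beta=(I-Z)w$. Then $\beta=R(2w-b)$. Multiplying by $I+N$ gives $(I+Z)w=b+N\beta$, and thus $\beta=\Delta(b+N\beta)$. Solving block by block, we obtain
\[
2c^TRw-c^TRb=c^T\beta=\eta^T\Pi\xi,\qquad\xi=\Delta_2\Delta_1\mathbf{1},\quad\eta=\Delta_4\Delta_3\mathbf{1}.
\]
Denoting the last two variables by $\delta'$ and $\delta''$, it follows that
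\[
Y=m-\eta^T\Pi\xi+1+2(1+\delta')(1+\delta'').
\]
When all variables are unimodular,
\begin{equation}\label{eq:reY}
\re Y=\big(m-\re\eta^T\Pi\xi\big)+\big|1+\overline{\delta'}+\delta''\big|^2.
\end{equation}
By the Cauchy--Schwarz inequality, the first term is nonnegative. It vanishes if and only if $\Pi\xi=\xi$ and $\eta=\bar\xi$.

If the graph is not realizable, then (\ref{eq:reY}) is positive on $\Gamma^{4m+2}$, and the second claim follows from Theorem~\ref{thm:criterion}.

If the graph is realizable, choose $\xi$ with unimodular entries and $\Pi\xi=\xi$. After a rotation, we may assume that no entry of $\xi$ equals $1$. Every unimodular number other than $1$ is a product of two points of $\Gamma\setminus\{\pm1\}$. Hence we can choose $\Delta$ with diagonal entries in $\Gamma\setminus\{\pm1\}$ that produces this $\xi$ and $\eta=\bar\xi$. With $\delta'=\delta''=e^{-2\pi i/3}$, we get $Y=-\sqrt3\,i$.

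By (\ref{eq:cayley}), these values correspond to $z_j=i\tau_j$ with $0<\tau_j<\infty$ for $j\geq2$. Take $\tau_1=\sqrt3$ and $T=\diag\{\tau_j\}$. Then $M+iT$ is singular by (\ref{eq:det}), so $M$ is not D-stable.
\end{proof}

In particular, D-stability is coNP-hard, and it has no polynomial-time test unless $\mathrm{P}=\mathrm{NP}$. The same reduction shows that total stability and membership in the interior of the set of D-stable matrices are $\forall\mathbb{R}$-hard.

\section{Conclusions}
In this paper, we have placed a phase condition on a Schur complement and shown that it guarantees D-stability. The condition is weak enough to separate D-stability from diagonal stability in two respects. A D-stable Lotka--Volterra system can have an attracting limit cycle, so the conjecture of Hofbauer and Sigmund fails for every $n\geq5$. Recognizing D-stable matrices is $\forall\mathbb{R}$-complete.

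Our construction does not decide the conjecture for $n=3$ and $n=4$. The matrix $M_{\mu,\eps}$ has only one negative entry, and it would be interesting to know whether there is a purely competitive counterexample, in which all entries are nonnegative. Finally, both applications use Theorem~\ref{thm:criterion} with $p=1$. The intermediate values of $p$ may provide useful sufficient conditions for the D-stability of structured matrices.

\end{document}
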